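\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\gen}{\mathfrak{g}}
\newcommand{\mass}{\mathfrak{m}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Static Quasi-Local Mass in Higher Genus]{Isometric Embeddings Into Kottler Manifolds and the Static Quasi-Local Mass of Higher Genus Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Shi-Tam theorem for spheres rests on two facts: the boundary has a unique convex isometric image in the reference space, and this image has the largest possible total mean curvature. We establish both for surfaces of every genus at least two, with the hyperbolic Kottler black holes as references. Each metric with Gauss curvature above an explicit constant is induced on a unique convex graph in a unique Kottler manifold of prescribed mass. For nonnegative mass the constant is the curvature of the horizon, and is optimal. If the surface is a mean convex boundary component of a compact 3-manifold with scalar curvature at least $-6$, whose remaining boundary is trapped, then under a topological hypothesis its static Brown-York mass relative to the extremal Kottler manifold is positive. More generally, we prove a sharp quasi-local Penrose inequality for every reference mass and characterize the case of equality.
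\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

How large can the mean curvature of a surface of high genus be, if it bounds a region with scalar curvature bounded below? Gromov \cite{Gromov} conjectured that the total mean curvature is controlled by the scalar curvature bound and the boundary metric. Given also a lower bound for the mean curvature, this was recently confirmed for spin manifolds by B\"ar \cite{Baer} and Frenck-Hanke-Hirsch \cite{FHH}. Sharp comparisons with a model are much rarer. The prototype is due to Shi-Tam \cite{ShiTam}: a sphere of positive Gauss and mean curvature which encloses nonnegative scalar curvature has no more total mean curvature than its isometric image in $\mathbb{R}^3$. In other words, its Brown-York mass is nonnegative. That the image exists and is unique is the content of the classical Weyl problem \cite{Nirenberg}.

The reliance on Weyl's problem confines the Brown-York and Wang-Yau \cite{WangYau} masses to spheres. To reach other topologies one may replace $\mathbb{R}^3$ by a static manifold with potential $V$, and consider the \textit{static Brown-York mass}
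\begin{equation}\label{BY}
m_{BY}^S(\Sigma)=\frac{1}{8\pi}\int_\Sigma V(H_0-H)\,dA.
\end{equation}
Here $H$ is the outward mean curvature of a boundary component $\Sigma$ of a compact 3-manifold $(\Omega,g)$, while $H_0$ is that of an isometric image in the static manifold. Lu-Miao \cite{LuMiao} obtained a localized Penrose inequality for spheres in this way, with Schwarzschild as reference. Alaee-Hung-Khuri \cite{AHK} proved positivity for tori which embed as graphs in a hyperbolic cusp, along with a Penrose-type inequality whose constant depends on an auxiliary function.

The present paper treats all genera $\gen\geq 2$. Let $\sigma$ be a metric of curvature $-1$ on a closed orientable surface $\Sigma$ of genus $\gen$, so that its area is $|\sigma|=4\pi(\gen-1)$. For $m\geq m_*=-1/(3\sqrt3)$, the \textit{Kottler manifold} of mass parameter $m$ is
\begin{equation}
M_{m,\sigma}=\left((r_m,\infty)\times\Sigma,\ b=V^{-2}dr^2+r^2\sigma\right),\qquad V=V_m=\sqrt{r^2-1-\frac{2m}{r}},
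\end{equation}
where $r_m\geq 1/\sqrt3$ is determined by $2m=r_m^3-r_m$. It is static with potential $V$ and has scalar curvature $-6$, see \cite{CS}. When $m>m_*$ it is bounded by a totally geodesic horizon at $r=r_m$, and in the extremal case $m=m_*$ the horizon is replaced by a cylindrical end. A \textit{graphical isometric embedding} of mass $m$ of a metric $\gamma$ on $\Sigma$ is a pair, consisting of a hyperbolic metric $\sigma$ and a function $r:\Sigma\to(r_m,\infty)$, such that the graph of $r$ in $M_{m,\sigma}$ has induced metric $\gamma$. Note that $\sigma$ is one of the unknowns. Set
\begin{equation}
k(m)=\begin{cases}-r_m^{-2}& \text{if } m\geq0,\\ -1+|m|/27&\text{if } m_*\leq m\leq 0.\end{cases}
\end{equation}

\begin{theorem}\label{thm:weyl}
Let $m\geq m_*$, and let $\gamma$ be a smooth metric with Gauss curvature $K>k(m)$ on a closed orientable surface of genus $\gen\geq2$. Then $\gamma$ has exactly one strictly convex graphical isometric embedding of mass $m$. If $m\geq0$ it has no other graphical isometric embedding of this mass, and the constant $k(m)$ is optimal.
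\end{theorem}

Since $k(m)<0$, every metric satisfies the hypothesis after scaling. For $m=0$ the target is a Fuchsian hyperbolic manifold, where existence goes back to Gromov \cite{Gromov1} and Labourie \cite{Labourie}, and uniqueness follows from Schlenker \cite{Schlenker}. For $m\neq0$ the target has variable curvature. Spheres in such warped products were studied by Guan-Lu \cite{GuanLu} and Li-Wang \cite{LiWang}, and the latter showed that uniqueness then fails.

Theorem \ref{thm:weyl} makes \eqref{BY} a well-defined function of $(\gamma,H)$ and $m$. To state its positivity we need a restriction on topology. As in \cite{AHK}, the \textit{homotopy condition} with respect to $\Sigma$ asks for a continuous map $\Omega\to\Sigma$ whose restriction to $\Sigma$ is homotopic to the identity. It forces the presence of another boundary component. Write $\partial\Omega=\Sigma\sqcup\Sigma_h$, and let $\mathcal{A}$ be the infimum of the areas of surfaces separating $\Sigma$ from $\Sigma_h$; thus $\mathcal{A}=|\Sigma_h|$ if $\Sigma_h$ is outer minimizing. The associated horizon radius and mass parameter are
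\begin{equation}\label{amu}
a=\max\left\{\sqrt{\frac{\mathcal{A}}{4\pi(\gen-1)}},\frac{1}{\sqrt3}\right\},\qquad \mu=\frac{a^3-a}{2}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $(\Omega,g)$ be a smooth, compact, connected, orientable Riemannian 3-manifold with scalar curvature $R\geq-6$ and $\partial\Omega=\Sigma\sqcup\Sigma_h$. Assume that the homotopy condition holds with respect to $\Sigma$, that every embedded 2-sphere in $\Omega$ is null-homologous, and that $\Sigma_h$ has $H\leq0$ with respect to the inner normal. Let $m\geq m_*$, and suppose that $\Sigma$ is connected of genus $\gen\geq2$, with $K>k(m)$ and outward mean curvature $H>0$. Define $m_{BY}^S(\Sigma)$ using the convex graph $\Sigma_0\subset M_{m,\sigma}$ of Theorem \ref{thm:weyl}.
\begin{enumerate}
\item For the extremal reference $m=m_*$ we have $m_{BY}^S(\Sigma)>0$.

\item For any $m$, if $\mathcal{A}\geq4\pi(\gen-1)r_m^2$ then $m_{BY}^S(\Sigma)\geq0$.

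\item In all cases there is a Penrose inequality
\begin{equation}\label{penrose}
m+\frac{m_{BY}^S(\Sigma)}{\gen-1}\geq\frac{a^3-a}{2}.
\end{equation}

\item If equality holds in \eqref{penrose} then $m=\mu>m_*$, and the region of $M_{m,\sigma}$ between the horizon and $\Sigma_0$ embeds isometrically in $\Omega$, with $\Sigma_0$ mapped to $\Sigma$. If moreover no closed immersed minimal surface meets the interior of $\Omega$, then $\Omega$ is isometric to this region together with its horizon.
\end{enumerate}
\end{theorem}

\begin{remark}
Equality in \eqref{penrose} does hold for these Kottler regions. The hypothesis on spheres is satisfied if $\Omega$ is irreducible, and also if $\Sigma_h$ is connected and $H_2(\Omega,\Sigma_h;\mathbb{Z})=0$. For tori it is enough to have $H\leq 2$ on $\Sigma_h$ \cite{AHK}, but here no positive upper bound suffices, as shown in the appendix. We do not claim that $k(m)$ is optimal for $m<0$, and the theorem does not cover compressible surfaces such as boundaries of handlebodies.
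\end{remark}

For Theorem \ref{thm:weyl} we eliminate $\sigma$, which leaves a single Monge-Amp\`ere equation. The key point is that the Gauss-Bonnet theorem for $\sigma$ makes its linearization invertible at every convex solution. Theorem \ref{thm:main} then follows the extension scheme of \cite{AHK,Bartnik,LuMiao,ShiTam}, which calls for a sharp lower bound on the total mass of the extended manifold. Such bounds were conjectured by Chru\'sciel-Simon \cite{CS}, and proven for graphs in \cite{dLG,GWWX}. Lee-Neves \cite{LeeNeves} bound the supremum of the mass aspect when it is nonpositive, and the preprint \cite{OpenAI} concerns spherical infinity. As none of these applies to our extensions, we include a proof of the bound that is needed, without claiming priority for this step. It uses the level set method of Stern \cite{Stern} and Hirsch-Kazaras-Khuri \cite{HKK}; compare the proof of the asymptotically flat Penrose inequality in \cite{AMMO}.

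The paper is organized in the following way. Theorem \ref{thm:weyl} is proved in Section \ref{sec:weyl}. The normal flow from $\Sigma_0$ is analyzed in Section \ref{sec:flow} and used in Section \ref{sec:ext} to build the extension, whose total mass is compared with the static Brown-York mass in Section \ref{sec:conv}. Section \ref{sec:mass} contains the lower bound for the total mass, and Theorem \ref{thm:main} is established in Section \ref{sec:proof}. Appendix \ref{app} gives examples concerning the hypotheses.

\section{Isometric Embedding}\label{sec:weyl}

Define functions $s$ and $\Phi$ of $r$ by $ds=V^{-1}dr$ and $d\Phi=r\,ds$. Let $\sigma$ for the moment be any metric on $\Sigma$. In $b=ds^2+r^2\sigma$, the gradient of $\Phi$ is $r\partial_s$ and its Hessian is $Vb$. Consider a graph with induced metric $\gamma$, upward unit normal $\nu$, second fundamental form $h$, and support function $p=b(r\partial_s,\nu)>0$. With $\nabla$ the connection of $\gamma$, we then have
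\begin{equation}\label{basic}
B:=V\gamma-\nabla^2\Phi=p\,h,\qquad p^2=r^2-|\nabla\Phi|^2,\qquad dp=h(\nabla\Phi,\cdot).
\end{equation}
The Gauss equation reads
\begin{equation}\label{gauss}
K=\det h+\bar K+\frac{p^2}{r^4}(K_\sigma+1),\qquad \bar K=-1-\frac{m}{r^3}+\frac{3mp^2}{r^5}.
\end{equation}
When $K_\sigma=-1$, the quantity $\bar K$ is the ambient sectional curvature of the tangent plane.

Now fix $\gamma$. Each function $s$ on $\Sigma$, with values in the range of the coordinate $s$ and $|ds|_\gamma<1$, determines a metric $\sigma[s]=r^{-2}(\gamma-ds^2)$ for which its graph has induced metric $\gamma$. Graphical isometric embeddings are therefore the solutions of
\begin{equation}\label{MA}
\mathcal{F}[s]:=K_{\sigma[s]}+1=\frac{r^4}{p^2}\left(K-\bar K-\frac{\det B}{p^2}\right)=0.
\end{equation}
This is an equation of second order, which is elliptic where $B>0$.

\begin{lemma}\label{lem:est}
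Suppose that $K>k(m)$. Every strictly convex solution of \eqref{MA} satisfies
\begin{equation}\label{C1}
r\geq p\geq|\min K|^{-1/2}>r_m,\qquad \det h\geq K-k(m).
\end{equation}
Such solutions are bounded in $C^j$ for each $j$, uniformly as $\gamma$ varies along a smooth compact path of metrics with $K>k(m)$.
\end{lemma}

\begin{proof}
At a minimum of $r$, equation \eqref{basic} gives $0<h\leq (V/r)\gamma$, and at a maximum it gives $h\geq(V/r)\gamma$. Hence by \eqref{gauss}
\begin{equation}\label{minmax}
K\leq-r^{-2}\ \text{ at a minimum of }r,\qquad K\geq-r^{-2}\ \text{ at a maximum of }r.
\end{equation}
It follows that $r\geq|\min K|^{-1/2}>\max\{r_m,1\}$. Since $h$ is invertible, at a minimum of $p$ we have $\nabla\Phi=0$ and $p=r$. This proves the first part of \eqref{C1}. For the second it suffices to show $\bar K\leq k(m)$. If $m\geq0$, then on any graph
\begin{equation}\label{Kbar}
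\bar K\leq-1+2m\,r_m^{-3}=k(m).
\end{equation}
If $m<0$, then $p\geq1$ yields $\bar K+1\leq|m|(r^{-3}-3r^{-5})\leq 2\cdot5^{-5/2}|m|<|m|/27$.

Next, $|\Sigma|_\gamma\geq4\pi(\gen-1)\min r^2$ and the oscillation of $s$ is at most the diameter of $\gamma$, so $r$ is bounded above. The equation thus takes the form
\begin{equation}
\log\det B=\psi(x,\Phi,\nabla\Phi),\qquad \psi=\log\left(p^2(K-\bar K)\right),
\end{equation}
where the arguments remain in a compact set on which $\psi$ is smooth and $V\geq c>0$.

The second derivative estimate is of Pogorelov type, compare \cite{GuanLu}. Let $\lambda$ be the largest eigenvalue of $B$, and consider a maximum point of $\log\lambda+A\Phi$ with $A\geq1$. We may assume that $\lambda\geq1$ there, and choose an orthonormal frame diagonalizing $B$ with $B_{11}=\lambda$. Constants below are independent of $A$. We have $B_{11;i}=-A\lambda\Phi_i$ and $c\lambda\leq\Tr B^{-1}\leq C\lambda$, while commuting derivatives gives
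\begin{equation}
B_{1i;1}=B_{11;i}+O(1),\qquad B_{11;ii}=B_{ii;11}+O(\lambda).
\end{equation}
In particular $\Phi_{i;11}=O(A\lambda)$, and differentiating the equation twice produces
\begin{equation}
\sum_iB^{ii}B_{ii;11}\geq\lambda^{-1}\sum_iB^{ii}B_{1i;1}^2-C(A\lambda+\lambda^2).
\end{equation}
Consequently
\begin{align}
\begin{split}
0&\geq\sum_iB^{ii}\left(\lambda^{-1}B_{11;ii}-\lambda^{-2}B_{11;i}^2+A\Phi_{ii}\right)\\
&\geq\lambda^{-2}\sum_iB^{ii}\left(B_{1i;1}^2-B_{11;i}^2\right)-C(A+\lambda)+A\left(V\Tr B^{-1}-2\right)\\
&\geq(cA-C)\lambda-CA.
\end{split}
\end{align}
Choosing $A$ large bounds $\lambda$. The equation is now uniformly elliptic, and the remaining bounds follow from the Evans-Krylov and Schauder estimates.
\end{proof}

\begin{lemma}\label{lem:inv}
At a strictly convex solution of \eqref{MA}, the linearization $L:C^{2,\alpha}(\Sigma)\to C^{0,\alpha}(\Sigma)$ of $\mathcal{F}$ is an isomorphism.
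\end{lemma}

\begin{proof}
The principal part of $L$ is a positive multiple of $B^{ij}\nabla_{ij}$. A variation $\varphi$ of $s$ induces the variation $\dot\sigma=-2r^{-1}V\varphi\,\sigma-2r^{-2}ds\,d\varphi$. By Gauss-Bonnet the integral of $K_\sigma dA_\sigma$ does not change, and $K_\sigma=-1$ at the solution. Therefore $\int L\varphi\,dA_\sigma$ equals the variation of the area of $\sigma$, that is
\begin{equation}
\int_\Sigma L\varphi\,dA_\sigma=-\int_\Sigma\varphi\left(\frac{2V}{r}-\Div_\sigma\left(r^{-2}\nabla^\sigma s\right)\right)dA_\sigma.
\end{equation}
On the other hand, the second fundamental form of a graph is
\begin{equation}
h=\frac{p}{r}\left(-\operatorname{Hess}_\sigma s+\frac{2V}{r}ds^2+rV\sigma\right).
\end{equation}
Comparing the two expressions we find
\begin{equation}\label{key}
\int_\Sigma L\varphi\,dA_\sigma=-\int_\Sigma\varphi\,\frac{\Tr_\sigma h}{pr}\,dA_\sigma.
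\end{equation}
The Krein-Rutman theorem provides a principal eigenfunction $\varphi_1>0$ with $L\varphi_1=-\lambda_1\varphi_1$. As $h>0$, identity \eqref{key} shows that $\lambda_1>0$. If $L\varphi=0$, the maximum principle applied to $\varphi/\varphi_1$ then gives $\varphi=0$. Since $L$ has index zero, it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Write $\gamma=e^{2\phi}\sigma_0$ with $\sigma_0$ hyperbolic. Deform $\gamma$ first by scaling up to $c^2\gamma$, and then through $c^2e^{2t\phi}\sigma_0$ to $c^2\sigma_0$. For large $c$ the condition $K>k(m)$ holds along the whole path. By Lemmas \ref{lem:est} and \ref{lem:inv} and the implicit function theorem, the strictly convex solutions form a finite covering space of the path. For the metric $c^2\sigma_0$, \eqref{minmax} shows that $r\equiv c$ is the only one. The covering thus has a single sheet.

If $m\geq0$, then \eqref{Kbar} gives $\det h>0$ for every graphical isometric embedding. Since $h>0$ at a maximum of $r$, the graph is strictly convex. Optimality of $k(m)$ is verified in Appendix \ref{app}.
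\end{proof}

\section{Unit Normal Flow}\label{sec:flow}

Let $\Sigma_0\subset M_{m,\sigma}$ be a strictly convex graph. Denote by $\Sigma_t$ the image of $x\mapsto\exp_x(t\nu)$, and by $\gamma_t$, $h_t$, $H_t$, $K_t$ its metric, second fundamental form, mean curvature and Gauss curvature. A tensor is said to be $O_1(r^{-j})$ if both it and its first covariant derivative are $O(r^{-j})$ with respect to $b$.

\begin{prop}\label{prop:flow}
The surfaces $\Sigma_t$, $t\geq0$, are strictly convex graphs with $K_t>-3$, and they foliate the region above $\Sigma_0$. The quantities $e^{-2t}\gamma_t$, $e^{-t}r$, $e^{2t}(H_t-2)$ and $e^{2t}K_t$ extend smoothly to $\tau=0$ in the variables $(\tau=e^{-t},x)$, and the first two remain positive. The projections of the normal geodesics to $\Sigma$ converge to a diffeomorphism, and $dt=ds+O_1(r^{-1})$.
\end{prop}

\begin{proof}
The sectional curvatures of $b$ lie between $-1-mr^{-3}$ and $-1+2mr^{-3}$, and hence in $(-3,0)$. Along a normal geodesic the angular momentum $J^2=r^2-p^2$ is constant, so $r$ increases to infinity. In terms of $z=1/r$,
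\begin{equation}
dt=-\frac{dz}{z\sqrt{(1-z^2-2mz^3)(1-J^2z^2)}}.
\end{equation}
Thus $t=-\log z+T(z,x)$, with $T$ smooth up to $z=0$. The projection of the geodesic to $\Sigma$ is
\begin{equation}
y=\exp^\sigma_x\left(\xi(x)\int_0^tz^2\,dt\right),
\end{equation}
where $r^{-2}\xi$ is the $\Sigma$-component of the initial normal. This is also smooth up to $z=0$. Inverting $\tau=ze^{-T}$ shows that $y$ and the positive function $z/\tau$ are smooth in $(\tau,x)\in[0,1]\times\Sigma$. The same then holds for
\begin{equation}\label{rescaled}
\tau^2\gamma_t=\frac{\tau^2}{z^2}\left(y^*\sigma+\frac{(d_xz)^2}{1-z^2-2mz^3}\right).
\end{equation}

The shape operator solves $\partial_th+h^2=\mathcal{R}$, where the curvature endomorphism $\mathcal{R}$ is positive definite and equals $I+O(e^{-3t})$. By comparison with scalar Riccati equations, $h_t$ exists and is positive for all time, and $h_t=I+O(e^{-2t})$. This gives the statements about $H_t$ and $K_t$. Since $\partial_t\gamma_t=2h_t$, it also shows that $\tau^2\gamma_t$ is positive definite up to $\tau=0$.

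For $\tau>0$ the immersed surface $\Sigma_t$ has $p>0$, so $y(\tau,\cdot)$ is a local diffeomorphism. At $\tau=0$ this follows instead from \eqref{rescaled}. Being homotopic to the identity, all these maps are diffeomorphisms. Hence the $\Sigma_t$ are graphs, which move strictly upward and exhaust the end. Lastly, $(\tau,x)\mapsto(z,y)$ is a diffeomorphism up to the boundary, so $T$ is smooth in $(z,y)$ and $dT=O_1(r^{-1})$.
\end{proof}

\section{A Bartnik-Shi-Tam Extension}\label{sec:ext}

On the region $\Omega_+=[0,\infty)\times\Sigma$ above $\Sigma_0$ we have $b=dt^2+\gamma_t$. Following \cite{Bartnik,ShiTam}, consider $g_+=w^2dt^2+\gamma_t$, in which the leaves have mean curvature $H_+=H_t/w$. By the second variation formula and the Gauss equation, $g_+$ has scalar curvature $-6$ precisely when
\begin{equation}\label{Hplus}
\partial_t(H_+dA)=\left(-\Delta_tw+w^{-1}\det h_t+(K_t+3)w\right)dA.
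\end{equation}
Since $w=1$ is a solution, this is equivalent to
\begin{equation}\label{weq}
H_t\,\partial_tw=w^2\Delta_tw+(K_t+3)(w-w^3).
\end{equation}

\begin{lemma}\label{lem:ext}
For each smooth initial value $w_0>0$, equation \eqref{weq} has a smooth positive solution on $\Omega_+$. The function $\omega=r^3(w-1)$ converges uniformly as $r\to\infty$ to a function $\omega_\infty$ on $\Sigma$, satisfies $|d\omega|_b=O(r^{-1})$, and
\begin{equation}\label{gplus}
g_+=b+2\omega r^{-3}ds^2+O_1(r^{-4}).
\end{equation}
\end{lemma}

\begin{proof}
We argue as in \cite[Lemma 3.1]{AHK}. The coefficient $(K_t+3)/H_t$ is positive and equals $\frac32+O(e^{-2t})$. The maximum principle therefore keeps $w$ between $\min\{1,\min w_0\}$ and $\max\{1,\max w_0\}$, and gives $|w^{-2}-1|\leq Ce^{-3t}$. Global existence follows from the Krylov-Safonov and Schauder estimates. The bounded function $\zeta=e^{3t}(w-1)$ solves
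\begin{equation}
e^{2t}\partial_t\zeta=\frac{w^2}{H_t}\Delta_{e^{-2t}\gamma_t}\zeta+e^{2t}\left(3-\frac{K_t+3}{H_t}w(1+w)\right)\zeta.
\end{equation}
In the time variable $-\frac12e^{-2t}$, this is uniformly parabolic on a finite interval and has bounded coefficients. The same estimates bound $\zeta$ in $C^{2,\alpha}(\Sigma)$, and hence $\partial_t\zeta=O(e^{-2t})$. Together with Proposition \ref{prop:flow} this proves the claims about $\omega$, and \eqref{gplus} follows from $g_+-b=(w^2-1)dt^2$.
\end{proof}

The next formula is that of Lu-Miao \cite[Proposition 2.2]{LuMiao}.

\begin{prop}\label{prop:mono}
The function $\Theta=H_t\partial_\nu V+V\det h_t$ is positive, and
\begin{equation}
\frac{d}{dt}\int_{\Sigma_t}V(H_t-H_+)\,dA=-\int_{\Sigma_t}\frac{(w-1)^2}{w}\,\Theta\,dA.
\end{equation}
\end{prop}

\begin{proof}
Positivity holds because $h_t>0$ and $\partial_\nu V=p(1+mr^{-3})>0$. The static equations give $\Delta_tV+H_t\partial_\nu V=-V\mathrm{Ric}_b(\nu,\nu)$, and $\mathrm{Ric}_b(\nu,\nu)=\det h_t-K_t-3$. Thus $(K_t+3)V-\Delta_tV=\Theta$. By \eqref{Hplus} the derivative of $\int VH_+dA$ is then $\int(w+w^{-1})\Theta\,dA$. Subtract this from the same identity for $w=1$.
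\end{proof}

\section{Convergence of Static Brown-York Mass in the Extension}\label{sec:conv}

Let $S_\ell=\{r=\ell\}$. For a metric with $g-b=O_1(r^{-3})$ we write the total mass \cite{CH} in the form
\begin{equation}\label{mass}
\mass(g)=\lim_{\ell\to\infty}\frac{1}{8\pi}\int_{S_\ell}\left(2\sqrt{\ell^2-1}-\ell H\right)dA,
\end{equation}
where $H$ is the mean curvature of $S_\ell$ in $g$. Only this expression will be used. For the Kottler metric it gives $(\gen-1)m$.

\begin{prop}\label{prop:conv}
The extension of Lemma \ref{lem:ext} satisfies
\begin{equation}
\frac{1}{8\pi}\int_{\Sigma_0}VH_0(1-w_0^{-1})\,dA\geq\mass(g_+)-(\gen-1)m,
\end{equation}
with equality only if $w\equiv1$.
\end{prop}

\begin{proof}
By \eqref{gplus}, the mean curvature of $S_\ell$ in $g_+$ is $2V/\ell-2\omega_\infty\ell^{-3}+o(\ell^{-3})$. On $\Sigma_t$ we have $H_t\to2$, $V/r\to1$ and $dA=(1+o(1))r^2dA_\sigma$. It follows that
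\begin{equation}
\mass(g_+)-(\gen-1)m=\frac{1}{4\pi}\int_\Sigma\omega_\infty\,dA_\sigma=\lim_{t\to\infty}\frac{1}{8\pi}\int_{\Sigma_t}V(H_t-H_+)\,dA.
\end{equation}
Now apply Proposition \ref{prop:mono}.
\end{proof}

\section{A Mass Inequality With Corners}\label{sec:mass}

Assume the hypotheses of Theorem \ref{thm:main}, take $w_0=H_0/H$, and let $(M,g)$ be the union of $(\Omega,g)$ and $(\Omega_+,g_+)$. In Fermi coordinates the metric is Lipschitz across $\Sigma$, and the two mean curvatures there agree. Since $\Omega_+$ is foliated by mean convex surfaces, every surface separating $\Sigma_h$ from infinity has area at least $\mathcal{A}$.

Let $a$ and $\mu$ be as in \eqref{amu}, and set $\kappa=(3a^2-1)/(2a)\geq0$. In either case of \eqref{amu},
\begin{equation}\label{kappa}
\kappa\mathcal{A}=\kappa a^2|\sigma|=(3\mu+a)|\sigma|.
\end{equation}
For $u\geq a$ and $v\geq0$ we have $\mu+u>0$, so the equation
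\begin{equation}\label{cubic}
\rho^3-(v^2-1)\rho=2(\mu+u)
\end{equation}
has a unique positive root $\rho$, which is analytic and increasing in $u$ and $v^2$. Define
\begin{equation}
P=\frac{v^2-1}{2\rho}+\frac{3\rho}{2},\qquad f=P+\frac{v^2}{\rho}.
\end{equation}
With $N=2\rho^2+2(\mu+u)/\rho$, implicit differentiation gives
\begin{equation}\label{derivs}
P_u=\frac1{\rho^2},\qquad P_v=\frac{2v}{\rho},\qquad f_v=\frac{4v}{\rho}-\frac{2v^3}{\rho N},\qquad f_u=\frac{P_{vv}}{2\rho}=\frac{6(\mu+u)-2\rho}{\rho^3N}.
\end{equation}
Hence $f$ is globally Lipschitz, and $f\geq P\geq P(a,0)=\kappa$. These functions are adapted to the Kottler manifold of mass $\mu$, in which $\rho(r,V_\mu)=r$ and $\Delta r=f(r,|\nabla r|)$. For large $r$ and $r/2\leq v\leq2r$, equations \eqref{cubic} and \eqref{derivs} imply that $f_u\geq0$ when $u\geq r$, and that
\begin{equation}\label{asym}
f_v=3+O(r^{-2}),\qquad f_u=O(r^{-4}),\qquad P_{vv}=O(r^{-3})\qquad\text{when } a\leq u\leq r.
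\end{equation}

In the remainder, $u$ is a function on $M$ and $v=|\nabla u|$. Where $v>0$ we put $\nu=\nabla u/v$, and let $H$, $K$, $\mathring{h}$, $\nabla^\top$ denote the mean curvature, Gauss curvature, traceless second fundamental form and tangential gradient of the level sets.

\begin{prop}\label{prop:mass}
The glued manifold satisfies $\mass(g)\geq(\gen-1)\mu$. If equality holds, there is a function $u\in C^1(M)$ with $u\geq a$, $u|_{\Sigma_h}=a$ and $u-r$ bounded in the end, such that $\Delta u=f(u,v)$ almost everywhere on $\{v>0\}$. On $\{v>0\}\setminus\Sigma$ it is smooth and
\begin{equation}\label{hess}
\nabla^2u=\frac{v^2}{\rho}\,g+\left(f-\frac{3v^2}{\rho}\right)\nu\otimes\nu.
\end{equation}
Furthermore, $|\nabla(u-r)|$ is bounded in the end.
\end{prop}

\begin{proof}
\textit{Step 1: approximate solutions.} By Miao \cite{Miao} there are smooth, uniformly Lipschitz metrics $g_\delta$ converging uniformly to $g$, which agree with $g$ outside a $\delta$-neighborhood of $\Sigma$ and have scalar curvature bounded below independently of $\delta$. Let $\eta:[0,\infty)\to[0,1]$ be smooth and concave, with $\eta(v)=v/\varepsilon$ near $0$ and $\eta=1$ for $v\geq2\varepsilon$, where $\varepsilon<1$. On the compact region $M_\ell$ bounded by $\Sigma_h$ and $S_\ell$, with the metric $g_\delta$, consider
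\begin{equation}\label{pde}
\Delta u=\eta(v)f(u,v),\qquad u|_{\Sigma_h}=a,\qquad u|_{S_\ell}=\ell.
\end{equation}
After truncating the first argument of $f$ to $[a,\ell]$, the right side is bounded by a multiple of $v$. The maximum principle, $W^{2,q}$ estimates and the Leray-Schauder theorem then give a solution with $a\leq u\leq\ell$. It lies in $W^{3,q}$ for all $q<\infty$ and is smooth where $v>0$. By the Hopf lemma, $v>0$ on $\partial M_\ell$.

\textit{Step 2: barriers.} Let $\phi=(1-r/\ell)(\Lambda-1/r)$, with $\Lambda\geq 1$. The metric differs from the Kottler metric of mass $\mu$ by $O_1(r^{-3})$, so for $\ell\gg\Lambda$ we obtain from \eqref{asym} that
\begin{align}
\begin{split}
\Delta(r\pm\phi)-f(r,|\nabla(r\pm\phi)|)&=\pm r^2\phi''+O\left(r^{-2}+r^{-1}|\phi'|\right)\\
&=\mp\frac2r+O\left(\frac{1}{r^2}+\frac{\Lambda}{\ell r}\right).
\end{split}
\end{align}
Fix $r_1$ large, then $\Lambda$ large, and let $\ell$ be larger still, so that the error is below $1/r$ on $[r_1,\ell]$. We claim that
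\begin{equation}\label{barrier}
r-\phi\leq u\leq r+\phi\qquad\text{for } r_1\leq r\leq\ell.
\end{equation}
On $S_{r_1}$ we have $r-\phi\leq a\leq u$. At a negative interior minimum of $u-r+\phi$ we would have $u<r$ and $f(u,v)\geq f(r,v)+1/r$, which contradicts \eqref{asym}. For the upper bound, extend $r+\phi$ to $M_{r_1}$ by the harmonic function with the same value on $S_{r_1}$ and the value $a$ on $\Sigma_h$. For large $\Lambda$, the normal derivative of this function on $S_{r_1}$ exceeds that of $r+\phi$. Hence the difference between $u$ and the extended barrier has no maximum on $S_{r_1}$. As $u$ is subharmonic, a positive maximum would have to occur where $r_1<r<\ell$. There $u>r$ and $f(u,v)<f(r,v)$, contradicting $f_u\geq0$.

From \eqref{barrier} we conclude that $v=V_\mu+O(1)$ on $S_\ell$. Moreover $u$ is locally bounded in $W^{2,q}$, uniformly in $\varepsilon$, $\delta$ and $\ell$.

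\textit{Step 3: a divergence identity.} Where $v>0$, the Bochner and Gauss formulas give, as in \cite{HKK,Stern},
\begin{equation}
\Div\left(\nabla v-(\Delta u)\nu\right)=\frac34vH^2-H\Delta u+\frac v2\left(R-2K+|\mathring{h}|^2\right)+\frac{|\nabla^\top v|^2}{v}.
\end{equation}
Consider the vector field
\begin{equation}
Z=\nabla v-(\Delta u)\nu+\eta P\nu=\nabla v-\frac{\eta v}{\rho}\nabla u.
\end{equation}
Since $\partial_\nu v=\eta f-vH$, we have $\langle Z,\nu\rangle=\eta P-vH$, and \eqref{derivs} yields
\begin{align}\label{divZ}
\begin{split}
\Div Z+vK={}&\frac34vH^2-\frac{3\eta v^2}{\rho}H+v\left(\frac{\eta}{\rho^2}+\frac{2\eta^2f}{\rho}-3\right)+\eta'P\,\partial_\nu v\\
&+\frac v2\left(R+6+|\mathring{h}|^2\right)+\frac{|\nabla^\top v|^2}{v}.
\end{split}
\end{align}
Where $v\geq2\varepsilon$, the identity $2f/\rho=3+(3v^2-1)/\rho^2$ turns the right side into $\mathcal{Q}+\frac v2(R+6)$, with
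\begin{equation}
\mathcal{Q}=\frac34v\left(H-\frac{2v}{\rho}\right)^2+\frac v2|\mathring{h}|^2+\frac{|\nabla^\top v|^2}{v}.
\end{equation}
Where $0<v<2\varepsilon$, set $Y=\nabla v-\eta f\nu=\nabla^\top v-vH\nu$. By Young's inequality the right side of \eqref{divZ} is then at least
\begin{equation}
\frac{|Y|^2}{2v}+\eta'P\,\partial_\nu v+\frac v2(R+6)-C\varepsilon.
\end{equation}
The arithmetic-geometric mean inequality shows that $|\nabla v|\leq\partial_\nu v+|Y|^2/(2\eta f)$, and concavity of $\eta$ gives $\eta'P\leq\eta f/v$. The first two terms therefore sum to at least $\eta'P|\nabla v|$. Altogether, on $\{v>0\}$,
\begin{equation}\label{pointwise}
\Div Z+vK\geq\mathcal{Q}\,\mathbf{1}_{\{v\geq2\varepsilon\}}+\kappa|\nabla\eta(v)|+\frac v2(R+6)-C\varepsilon.
\end{equation}

\textit{Step 4: integration.} By the maximum principle, no component of a regular level set bounds a compact region in the interior of $M_\ell$. Thus no component is a sphere. The level set is homologous to $\Sigma$, so by the homotopy condition one of its components maps to $\Sigma$ with nonzero degree, and has genus at least $\gen$. Hence $-\int K\,dA\geq|\sigma|$ on each regular level set.

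Critical points are handled as in \cite{HKK,Stern}. The critical values form a compact null set by the Sobolev version of Sard's theorem \cite{Figalli}; let $I$ be an open neighborhood of this set. Apply the divergence theorem to $\beta Z$, where $\beta=v/\sqrt{v^2+\theta^2}$. Its divergence is at least $\beta\Div Z-C\theta$ on $\{v>0\}$, and is nonnegative almost everywhere on $\{v=0\}$. On $\{u\in I,\ v>0\}$ the Bochner formula bounds $\Div Z$ from below, because $\Delta u$ is Lipschitz. The volume of this set tends to zero as $I$ shrinks to the set of critical values. On $\{u\notin I\}$ we use \eqref{pointwise} and the coarea formula. Letting $\theta\to0$ and then shrinking $I$ leads to
\begin{align}\label{integrated}
\begin{split}
\int_{S_\ell}(P-vH)\,dA\geq{}&(\ell-a)|\sigma|+\kappa\left(\int_{\Sigma_h}\eta(v)\,dA+\int_{M_\ell}|\nabla\eta(v)|\right)\\
&+\int_{\{v\geq2\varepsilon\}}\mathcal{Q}-C_\ell(\varepsilon+\delta).
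\end{split}
\end{align}
Here we used that $P\geq\kappa$ and that $H\leq0$ on $\Sigma_h$. For $0<t<1$ the set $\{\eta(v)>t\}$ contains a neighborhood of $S_\ell$. The rest of its boundary, including the part lying on $\Sigma_h$, therefore encloses $\Sigma_h$. By the coarea formula, the expression in parentheses is at least $\mathcal{A}-o(1)$ as $\delta\to0$.

\textit{Step 5: the outer boundary.} On $S_\ell$ write $H=2V_\mu/\ell-E$. Then $E=O(\ell^{-3})$, and by \eqref{mass} and Step 2
\begin{equation}
\int_{S_\ell}vE\,dA=8\pi\left(\mass(g)-(\gen-1)\mu\right)+o(1)
\end{equation}
as $\ell\to\infty$. The function $v\mapsto P(\ell,v)-2vV_\mu/\ell$ has a critical point at $v=V_\mu$, with value $(\ell+3\mu)/\ell^2$. Since $P_{vv}=O(\ell^{-3})$, its integral over $S_\ell$ is $(\ell+3\mu)|\sigma|+O(\ell^{-1})$. Now let $\ell\to\infty$, with $\varepsilon$ and $\delta$ tending to zero sufficiently fast. In view of \eqref{kappa}, inequality \eqref{integrated} becomes
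\begin{equation}
8\pi\left(\mass(g)-(\gen-1)\mu\right)\geq\limsup\int_{\{v\geq2\varepsilon\}}\mathcal{Q}\geq0.
\end{equation}

Suppose that equality holds. A subsequence of the approximate solutions converges in $C^1_{loc}$ to a function $u$, and the convergence is smooth on $\{v>0\}\setminus\Sigma$. There $\Delta u=f$ and $\mathcal{Q}=0$, which is \eqref{hess}. The bound on $u-r$ comes from \eqref{barrier}. Finally, far out each approximate solution satisfies
\begin{equation}
|\Delta(u-r)|\leq C\left(1+|\nabla(u-r)|\right).
\end{equation}
Where $\eta=1$ this holds because $f$ is Lipschitz, and elsewhere because $|\nabla(u-r)|\geq r/2$ while the left side is $O(r)$. Interior estimates on balls of fixed radius then bound $|\nabla(u-r)|$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

With $w_0=H_0/H$, Propositions \ref{prop:conv} and \ref{prop:mass} combine to give
\begin{equation}
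m_{BY}^S(\Sigma)\geq\mass(g_+)-(\gen-1)m\geq(\gen-1)(\mu-m).
\end{equation}
This is part (3) of Theorem \ref{thm:main}. Part (2) follows, since $(a^3-a)/2$ is increasing for $a\geq1/\sqrt3$. As $\mu\geq m_*$, part (1) is a consequence of (3) and (4).

It remains to prove (4). In the case of equality $w\equiv1$, so that $g_+=b$ and $m=\mu$. Let $u$ be the function from Proposition \ref{prop:mass}. We first show that $u=r$ on $\Omega_+$. Because $|\nabla(u-r)|$ is bounded, the distant level sets of $u$ are regular graphs. By \eqref{hess}, both $v$ and $H=2v/\rho$ are constant on each of them. The mean curvature $2V/r$ of the slices is strictly increasing for large $r$, so comparison at the highest and lowest points shows that these graphs are slices. Thus $u=u(r)$ and $\rho=ru'$ far out. Equation \eqref{cubic} becomes $(r+2m)(u')^3+ru'=2(m+u)$, or
\begin{equation}
\left[(r+2m)\left((u')^2+u'+1\right)+r\right](u-r)'=2(u-r).
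\end{equation}
The bracket is $(4+o(1))r$, so $u-r$ is either unbounded or identically zero far out. Hence $u=r$ near infinity. In $\Omega_+$ the function $u$ is analytic where $v>0$, and $v>0$ on the closure of the interior of $\{u=r\}$. By connectedness $u=r$ on all of $\Omega_+$.

In particular the normal derivative $\partial_nu$ is positive along $\Sigma$. The right side of \eqref{hess} is continuous across $\Sigma$, and on either side the restriction of $\nabla^2u$ to $T\Sigma$ equals $\nabla_\Sigma^2u+(\partial_nu)h$. The two second fundamental forms of $\Sigma$ therefore coincide. It follows that $g$ is $C^{1,1}$, and that $u$ is $C^2$ and satisfies \eqref{hess} on all of $\{v>0\}$.

Now flow a distant slice inward along $-\nabla u/v^2$. By \eqref{hess}, the function $v^2$ and the metrics $\gamma_u$ of the level sets evolve according to
\begin{equation}
\frac{d(v^2)}{du}=2f-\frac{4v^2}{\rho},\qquad \frac{d\gamma_u}{du}=\frac{2}{\rho}\gamma_u.
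\end{equation}
Uniqueness for ordinary differential equations gives $v=V_m(u)$, $\rho=u$ and $\gamma_u=u^2\sigma$. As long as $u>a$, the flow lines thus meet neither a critical point nor $\Sigma_h$. We obtain an isometric embedding of $M_{m,\sigma}$ into $M$ which is the identity on $\Omega_+$, and hence an embedding into $\Omega$ of the region below $\Sigma_0$. For $m=m_*$ this region has infinite volume, so $m>m_*$.

Along normal geodesics the embedding extends to the horizon, whose image is a closed totally geodesic immersed surface. Under the last hypothesis of (4) this surface lies in $\Sigma_h$. The image of the region below $\Sigma_0$ is then open and closed in the connected set $\Omega\setminus\Sigma_h$, and so equals it. Passing to metric completions finishes the proof. \qed

\appendix

\section{Examples}\label{app}

First, the curvature bound of Theorem \ref{thm:weyl} is optimal for $m\geq0$. The second inequality of \eqref{minmax} does not use convexity, so every graph in $M_{m,\sigma}$ has a point at which $K>-r_m^{-2}$. A metric of constant curvature $K\leq k(m)$ therefore has no graphical isometric embedding of mass $m$.

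Second, the condition $H\leq0$ on $\Sigma_h$ cannot be relaxed. For $m'<m_*$ the function
\begin{equation}
V_{m'}^2=r^2-1-\frac{2m'}{r}=V_{m_*}^2+\frac{2(m_*-m')}{r}
\end{equation}
is positive on $[1/\sqrt3,2]$. Equip $\Omega=[1/\sqrt3,2]\times\Sigma$ with the metric $V_{m'}^{-2}dr^2+r^2\sigma$, which has $R=-6$. The outer boundary is mean convex with $K=-1/4$, and its image in the extremal Kottler manifold is the slice $r=2$. Hence
\begin{equation}
m_{BY}^S(\Sigma)=2(\gen-1)\,V_{m_*}(2)\left(V_{m_*}(2)-V_{m'}(2)\right)<0.
\end{equation}
The only hypothesis of Theorem \ref{thm:main} that fails is the one on the inner boundary. Its mean curvature is $2\sqrt3\,V_{m'}(1/\sqrt3)$, which is positive and tends to zero as $m'\to m_*$.

\begin{thebibliography}{99}

\bibitem{AMMO} V. Agostiniani, C. Mantegazza, L. Mazzieri, and F. Oronzio, \textit{Riemannian Penrose inequality via nonlinear potential theory}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (2025).

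\bibitem{AHK} A. Alaee, P.-K. Hung, and M. Khuri, \textit{Boundary behavior of compact manifolds with scalar curvature lower bounds and static quasi-local mass of tori}, arXiv preprint, March 2024.

\bibitem{Baer} C. B\"ar, \textit{Upper bound for the total mean curvature of spin fill-ins}, preprint, 2026. arXiv:2601.06713.

\bibitem{Bartnik} R. Bartnik, \textit{Quasi-spherical metrics and prescribed scalar curvature}, J. Differential Geom., \textbf{37} (1993), 31--71.

\bibitem{CH} P. Chru\'sciel, and M. Herzlich, \textit{The mass of asymptotically hyperbolic Riemannian manifolds}, Pacific J. Math., \textbf{212} (2003), 231--264.

\bibitem{CS} P. Chru\'sciel, and W. Simon, \textit{Towards the classification of static vacuum spacetimes with negative cosmological constant}, J. Math. Phys., \textbf{42} (2001), 1779--1817.

\bibitem{dLG} L. de Lima, and F. Gir\~ao, \textit{A Penrose inequality for asymptotically locally hyperbolic graphs}, arXiv:1304.7887.

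\bibitem{Figalli} A. Figalli, \textit{A simple proof of the Morse-Sard theorem in Sobolev spaces}, Proc. Amer. Math. Soc., \textbf{136} (2008), 3675--3681.

\bibitem{FHH} G. Frenck, B. Hanke, and S. Hirsch, \textit{Surgery and total mean curvature}, preprint, 2026. arXiv:2601.10617.

\bibitem{GWWX} Y. Ge, G. Wang, J. Wu, and C. Xia, \textit{A Penrose inequality for graphs over Kottler space}, arXiv:1309.6248.

\bibitem{Gromov1} M. Gromov, \textit{Partial Differential Relations}, Springer-Verlag, Berlin, 1986.

\bibitem{Gromov} M. Gromov, \textit{Four lectures on scalar curvature}, World Scientific Publishing, Hackensack, NJ, 2023, 1--514.

\bibitem{GuanLu} P. Guan, and S. Lu, \textit{Curvature estimates for immersed hypersurfaces in Riemannian manifolds}, Invent. Math., \textbf{208} (2017), 191--215.

\bibitem{HKK} S. Hirsch, D. Kazaras, and M. Khuri, \textit{Spacetime harmonic functions and the mass of 3-dimensional asymptotically flat initial data for the Einstein equations}, J. Differential Geom., \textbf{122} (2022), 223--258.

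\bibitem{Labourie} F. Labourie, \textit{M\'etriques prescrites sur le bord des vari\'et\'es hyperboliques de dimension 3}, J. Differential Geom., \textbf{35} (1992), 609--626.

\bibitem{LeeNeves} D. Lee, and A. Neves, \textit{The Penrose inequality for asymptotically locally hyperbolic spaces with nonpositive mass}, Comm. Math. Phys., \textbf{339} (2015), 327--352.

\bibitem{LiWang} C. Li, and Z. Wang, \textit{The Weyl problem in warped product spaces}, J. Differential Geom., \textbf{114} (2020), 243--304.

\bibitem{LuMiao} S. Lu, and P. Miao, \textit{Minimal hypersurfaces and boundary behavior of compact manifolds with nonnegative scalar curvature}, J. Differential Geom., \textbf{113} (2019), 519--566.

\bibitem{Miao} P. Miao, \textit{Positive mass theorem on manifolds admitting corners along a hypersurface}, Adv. Theor. Math. Phys., \textbf{6} (2002), 1163--1182.

\bibitem{Nirenberg} L. Nirenberg, \textit{The Weyl and Minkowski problems in differential geometry in the large}, Comm. Pure Appl. Math., \textbf{6} (1953), 337--394.

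\bibitem{OpenAI} OpenAI, \textit{The Penrose inequality for maximal asymptotically hyperbolic initial data}, preprint, 2026. github.com/openai/math.

\bibitem{Schlenker} J.-M. Schlenker, \textit{Hyperbolic manifolds with convex boundary}, Invent. Math., \textbf{163} (2006), 109--169.

\bibitem{ShiTam} Y. Shi, and L.-F. Tam, \textit{Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature}, J. Differential Geom., \textbf{62} (2002), 79--125.

\bibitem{Stern} D. Stern, \textit{Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom., \textbf{122} (2022), 259--269.

\bibitem{WangYau} M.-T. Wang, and S.-T. Yau, \textit{Isometric embeddings into the Minkowski space and new quasi-local mass}, Comm. Math. Phys., \textbf{288} (2009), 919--942.

\end{thebibliography}
\end{document}
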